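\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\boxi}{\mathrm{box}}

\title{Greedy representation of graphs in low dimension\\ using axis parallel boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A box in $k$ dimensions is a product of $k$ closed real intervals. The \emph{boxicity} $\boxi(G)$ of a graph $G$ is the least $k$ for which $G$ is the intersection graph of such boxes. Chandran, Francis and Sivadasan proved that a graph on $n$ vertices with maximum degree $\Delta$ has a box representation in $\lceil(\Delta+2)\ln n\rceil$ dimensions. They construct it by a randomized algorithm in $O(\Delta n^2\ln^2 n)$ time and, after a separate derandomization, deterministically in polynomial time.

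We obtain all three statements from one greedy rule, justified by one double count. No probability is used. The resulting algorithm is deterministic and runs in $O(\Delta n^2\ln n)$ time.
\end{abstract}

\section{Introduction}

The intersection graph of a family of sets has a vertex for each set and an edge for each pair of sets that meet. When the sets are closed intervals of the line, it is an \emph{interval graph}. Roberts \cite{Roberts} considered products of $k$ intervals, or $k$--dimensional boxes, and defined the \emph{boxicity} $\boxi(G)$ as the least $k$ for which $G$ is the intersection graph of a family of them. Such a family is a \emph{box representation} of $G$. Already the recognition of graphs of boxicity at most $2$ is NP--complete \cite{Kratochvil}, so one looks for efficient constructions with a guaranteed bound on the dimension.

For graphs on $n$ vertices with maximum degree $\Delta$, Chandran, Francis and Sivadasan \cite{CFS} gave such a construction in $\lceil(\Delta+2)\ln n\rceil$ dimensions. Each coordinate comes from a permutation of the vertices, and their proof has three stages. Independent random permutations and a union bound give existence. Repeated sampling and checking give a randomized algorithm. Finally, the method of conditional expectations, with the conditional probabilities worked out in seven cases, gives a deterministic algorithm. The first stage is close to an earlier argument of F\"uredi and Kahn \cite{FK} for poset dimension. It can be written in a few lines, but it does not say how to find the permutations deterministically.

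Later work has concentrated on the order of magnitude. Adiga, Bhowmick and Chandran \cite{ABC} showed that $\boxi(G)=O(\Delta\ln^2\Delta)$. This was improved by Scott and Wood \cite{SW}, and recently to $O(\Delta\ln\Delta)$ by Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS}. For $k$--degenerate graphs, Adiga, Chandran and Mathew \cite{ACM} proved the bound $(k+2)\lceil 2e\ln n\rceil$ and gave a deterministic $O(kn^2)$ time construction in $8k(\lceil 2.42\ln n\rceil+1)$ dimensions. Majumder and Mathew \cite{MM} obtained the bound $O(k\ln\Delta)$. These results have larger constants, and they do not yield $\lceil(\Delta+2)\ln n\rceil$ for, say, $\Delta$--regular graphs with $n=\Delta^2$.

\subsection{Our Results}

We give a self-contained proof of the theorem of \cite{CFS} in which the three stages become one.

\begin{enumerate}
\item A greedy rule produces a box representation in $\lceil(\Delta+2)\ln n\rceil$ dimensions (Lemma \ref{lem:greedy} and Corollary \ref{cor:bound}). This argument is about as short as the probabilistic proof of existence alone. Since the rule only compares two integer counts, it is at the same time a deterministic polynomial time algorithm.

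\item If the counts are updated instead of recomputed, the running time is $O(\Delta n^2\ln n)$ (Theorem \ref{thm:main}). This is smaller by a factor of $\ln n$ than the time bound for the randomized algorithm in \cite{CFS}, so that result follows too.
\end{enumerate}

We take two things from \cite{CFS}: the intervals attached to a permutation, and the plan of removing a $2/(\Delta+2)$ fraction of the remaining non-edges with each coordinate. Our contribution is the rule that finds the permutation, and its analysis. Comparing what a vertex gains with what it destroys is familiar from greedy algorithms for independent sets; see Sakai, Togasaki and Yamazaki \cite{STY}. The rule can also be read as maintaining a pessimistic estimator in the sense of Raghavan \cite{Rag}, though the proof makes no use of this.

\subsection{Definitions and Notations}

Throughout, $G$ is a finite simple graph with vertex set $V$, where $|V|=n$, and with maximum degree $\Delta$. In running times we assume $\Delta\ge1$. We write $N[v]$ for the set consisting of $v$ and its neighbors. A \emph{non-edge} is an unordered pair of distinct non-adjacent vertices. A \emph{permutation} is a bijection $\pi:V\to\{1,\ldots,n\}$, and $\pi(v)$ is the \emph{position} of $v$.

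\begin{defn}[Arc]
Each non-edge $uv$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. The arc $(u,v)$ has \emph{tail} $u$ and \emph{span} $\{u\}\cup N[v]$. Thus a span has at most $\Delta+2$ vertices. A permutation \emph{serves} an arc if it places the tail before every other vertex of the span.
\end{defn}

\subsection{Box Representation and Permutations}\label{sec:int}

Given a permutation $\pi$, assign to each vertex $v$ the interval
$$
I_\pi(v)=\Bigl[\,\min_{w\in N[v]}\pi(w),\ \pi(v)\Bigr].
$$
If $uv$ is an edge and $\pi(u)<\pi(v)$, then $I_\pi(u)$ and $I_\pi(v)$ both contain $\pi(u)$. If $\pi$ serves the arc $(u,v)$, then $I_\pi(u)$ ends strictly before $I_\pi(v)$ begins, and we say that $\pi$ \emph{separates} the non-edge $uv$. In particular, $\pi$ cannot serve both $(u,v)$ and $(v,u)$.

Consequently, if every non-edge is separated by at least one of $\pi_1,\ldots,\pi_t$, then the boxes $I_{\pi_1}(v)\times\cdots\times I_{\pi_t}(v)$, for $v\in V$, represent $G$.

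\section{The greedy construction}

The procedure below builds one permutation from left to right. It keeps a set $A$ of arcs. For a vertex $x$ and the current set $A$, let
\begin{align*}
a(x)&=\text{the number of arcs in $A$ whose tail is $x$},\\
b(x)&=\text{the number of arcs in $A$ whose span contains $x$}.
\end{align*}

\noindent\textbf{GREEDY}

Input: $G$ and a set $H$ of non-edges.

Output: a permutation $\pi$.

\noindent\textbf{begin}
\begin{list}{}{\setlength{\leftmargin}{5em}\setlength{\labelwidth}{3em}\setlength{\itemsep}{0pt}}
\item[step1.] Let $A$ consist of the $2|H|$ arcs given by the members of $H$.
\item[step2.] While $A\ne\emptyset$: choose a vertex $x$ with $0<b(x)\le(\Delta+2)\,a(x)$, put it in the first free position, and delete from $A$ every arc whose span contains $x$.
\item[step3.] Put the remaining vertices in the free positions, in any order.
\end{list}
\noindent\textbf{end.}

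\begin{lem}\label{lem:greedy}
\textbf{GREEDY} returns a permutation that separates at least $\frac{2}{\Delta+2}|H|$ members of $H$.
\end{lem}

\begin{proof}
Every arc has one tail, and its span contains that tail and has at most $\Delta+2$ vertices. Summing over the vertices with $b(x)>0$, we get
$$
\sum b(x)\ \le\ (\Delta+2)\,|A|\ =\ (\Delta+2)\sum a(x).
$$
So step2 can choose a vertex whenever $A\neq\emptyset$. No vertex is chosen twice, since $b(x)=0$ once $x$ has been placed.

When $x$ is chosen, no previously placed vertex lies in the span of an arc of $A$. Hence the $a(x)$ arcs with tail $x$ are served, and they form at least a $1/(\Delta+2)$ fraction of the $b(x)$ arcs now deleted. All $2|H|$ arcs are eventually deleted, so at least $2|H|/(\Delta+2)$ of them are served. No two served arcs come from the same non-edge.
\end{proof}

\begin{cor}\label{cor:bound}
A box representation of $G$ in $t=\lceil(\Delta+2)\ln n\rceil$ dimensions is obtained from $t$ calls of \textbf{GREEDY}. In particular, $\boxi(G)\le\lceil(\Delta+2)\ln n\rceil$.
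\end{cor}

\begin{proof}
Start with $H$ equal to the set of all non-edges. After each call, remove from $H$ the members just separated. By Lemma \ref{lem:greedy}, after $t$ calls
$$
|H|\ \le\ \binom n2\Bigl(1-\frac{2}{\Delta+2}\Bigr)^{t}\ <\ n^2e^{-2t/(\Delta+2)}\ \le\ 1 .
$$
Thus every non-edge has been separated, and Section \ref{sec:int} gives the boxes.
\end{proof}

A call makes at most $n$ choices, each by counting among fewer than $n^2$ arcs. The bound and the deterministic polynomial time construction are therefore both proved. The next lemma is needed only for the precise running time.

\begin{lem}\label{lem:time}
A call of \textbf{GREEDY} that separates $s$ members of $H$ can be carried out in $O(n^2+\Delta s)$ time.
\end{lem}

\begin{proof}
Store $A$ as an $n\times n$ Boolean matrix, with the arc $(u,v)$ in row $u$ and column $v$, and store $a$ and $b$ as arrays. When $k$ arcs of one column $v$ are inserted or deleted, the arrays are updated in $O(k+\Delta)$ time: change $a(u)$ and $b(u)$ by $1$ for each of the $k$ tails $u$, and change $b(w)$ by $k$ for each $w\in N[v]$. Thus step1, done column by column, takes $O(n^2)$ time.

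In step2, delete the arcs of row $x$ one at a time. Then clear and mark each unmarked column $v\in N[x]$. This deletes exactly the arcs whose span contains $x$. The arcs deleted one at a time are served, so there are at most $s$ of them, and they cost $O(\Delta s)$ in total. Each column is cleared at most once, at cost $O(n)$. Finding $x$ and scanning its row and $N[x]$ cost $O(n)$ in each of the at most $n$ iterations. Finally, step3 takes $O(n)$ time.
\end{proof}

\begin{thm}\label{thm:main}
There is a deterministic algorithm which, for every graph $G$ on $n$ vertices with maximum degree $\Delta$, outputs a box representation of $G$ in $\lceil(\Delta+2)\ln n\rceil$ dimensions in $O(\Delta n^2\ln n)$ time.
\end{thm}

\begin{proof}
Make the $t$ calls of Corollary \ref{cor:bound}. After each call, computing the intervals and removing from $H$ the pairs with disjoint intervals takes $O(n^2)$ time. A non-edge leaves $H$ only once, so the values of $s$ in Lemma \ref{lem:time} add up to at most $\binom n2$. The total time is $O(tn^2+\Delta n^2)=O(\Delta n^2\ln n)$.
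\end{proof}

\subsection{Tight example for one coordinate}

The graphs of Roberts \cite{Roberts}, used in \cite{CFS} for a lower bound, show that no other rule can guarantee a larger fraction in Lemma \ref{lem:greedy}. Let $\Delta$ be even, and obtain $G$ from the complete graph on $\Delta+2$ vertices by deleting a perfect matching $H$. An interval graph on $V$ that contains $G$ cannot omit two members of $H$, since their ends would induce a $4$--cycle. So one coordinate removes at most $1=\frac{2}{\Delta+2}|H|$ of them.

\end{document}
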